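\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefi}{Definition}
\newtheorem*{introexam}{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbf E}}
\def\mult{\operatorname{mult}}
\def\lin{\operatorname{lin}}
\def\div{\operatorname{div}}

\begin{document}

\title[Covering radii and resolutions]{Covering radii of toric Fano towers \\ and toric resolutions at bounded cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
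We decide for two constants of toric geometry whether they depend on the dimension. The covering radius of the anticanonical polytope of a smooth toric Fano variety is unbounded. Its maximum over the $n$-dimensional Fano towers of projective bundles is $(1+o(1))\log n/\log\log n$. In contrast, the multiple of an ample divisor that is needed to polarize a resolution of a simplicial toric variety is bounded in terms of the orders of the local groups alone.
\end{abstract}

\maketitle

\section*{Introduction}

A complete toric variety can be described by the classes of its invariant prime divisors and a bunch of cones spanned by them. Berchtold and Hausen~\cite{BH} showed how smoothness, ampleness and the Fano property appear in this description. Much less is known about what these properties imply for lattice points, that is, for sections of line bundles. Oda~\cite{Od} asks whether every ample line bundle on a smooth toric variety is normally generated. Ewald~\cite{Ew} asks whether $P\cap -P$ contains a lattice basis if $P$ is the anticanonical polytope of a smooth toric Fano variety. Both questions are about bounds that do not depend on the dimension.

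One general approach to such questions goes through coverings. Payne~\cite{Pa} proved that a complete toric variety is diagonally split at $q$ if and only if the interior of $P\cap -P$ meets every class of $\frac1qM/M$, where $M$ is the character lattice. He also proved that this implies normal generation. It holds for all $q$ precisely when the ray generators form a unimodular configuration~\cite{CHPTW}. One may hope that, for smooth Fano varieties, the covering property holds at least up to an absolute constant. We show that it does not, even for the larger polytope~$P$.

\begin{introdefi}
Let $X$ be a smooth toric Fano variety with anticanonical polytope $P\subset M_\RR$. The {\em covering radius\/} of $X$ is
$$\mu(X):=\min\{c\ge 0;\ cP+M=M_\RR\}.$$
\end{introdefi}

This is the covering radius of $P$ in the usual sense, see~\cite{KL} and~\cite{CSS}. We have $\mu(\PP^n)=n/(n+1)$, and the results just quoted give $\mu(X)\le1$ in the unimodular case. We study {\em towers}, which are the iterated projectivizations of sums of line bundles over a point. They are also called generalized Bott manifolds. By~\cite{Kl}, every smooth complete toric variety of Picard number two is a tower.

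\begin{introexam}
Take twelve vectors $v_i$ and $v_{ij}$, where $1\le i,j\le3$, subject only to
$$v_1+v_2+v_3=0,\qquad v_{i1}+v_{i2}+v_{i3}=2v_i\quad (i=1,2,3).$$
They generate the rays of an eight-dimensional Fano tower. Its covering radius is $10/9$. Thus its anticanonical polytope has a translate without lattice points.
\end{introexam}

Continuing this pattern along a tree, we obtain arbitrarily large covering radii. A probabilistic argument shows that no Fano tower does asymptotically better. This is the main result, see Theorems~\ref{exact}, \ref{upper} and~\ref{main}:

\begin{introthm}
For all $d\ge2$ and $h\ge1$, there is a Fano tower $X$ with
$$\dim(X)=d^h-1,\qquad \mu(X)=(d-1)\bigl(1-(1-1/d)^h\bigr).$$
The largest covering radius of an $n$-dimensional Fano tower is
$$(1+o(1))\,\frac{\log n}{\log\log n}.$$
\end{introthm}

In terms of divisors, the first statement has the following consequence, see Corollary~\ref{divisors}:

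\begin{introcor}
For every integer $c\ge 1$, there is a smooth toric Fano variety $X$ such that, for the toric Frobenius morphism $F$ given by squaring, $F_*\mathcal O_X\otimes\omega_X^{-c}$ has a line bundle summand without nonzero sections.
\end{introcor}

The second result goes in the opposite direction. A projective resolution of a toric variety is obtained by cutting off faces of a polytope. The polytope has to be dilated to keep its vertices integral. The usual procedure treats one cone after the other, and the bound it gives for the dilation factor grows with the fan. This dependence can be removed, see Theorem~\ref{resolution}:

\begin{introthm}
For every $m$, there is an integer $c(m)$ with the following property. Let $X$ be a projective simplicial toric variety, of any dimension, whose cones have multiplicity at most $m$. Let $D$ be an ample Cartier divisor on $X$. Then there are a toric resolution $\pi\colon X'\to X$ and an effective exceptional divisor $E$ such that $c(m)\pi^*D-E$ is ample.
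\end{introthm}

These results do not decide the questions of Oda and Ewald. The first theorem shows that neither can be settled by a covering bound that is independent of the dimension.

\tableofcontents

\section{Towers and their polytopes}

This section fixes the notation and collects the elementary properties of towers. We work over an algebraically closed field of characteristic zero, and we use~\cite{Fu} for the basic facts on toric varieties. The symbol $\log$ denotes the natural logarithm.

\begin{constr}\label{tower}
Let $R$ be a finite set, divided into {\em blocks\/} $C_1,\dots,C_k$ with at least two elements each. Write $d_C:=|C|$. For every block $C$ and every $w\in R$, fix an integer $a_{Cw}\ge0$ which vanishes unless $w$ lies in a block before $C$. Define
$$Q\colon\ZZ^R\to\ZZ^k,\qquad Q(x)_C:=\sum_{v\in C}x_v-\sum_{w\in R}a_{Cw}x_w .$$
The {\em weight vectors\/} are the $Q(e_v)$, and we set $M:=\ker(Q)$. A {\em transversal\/} is a subset of $R$ that meets every block exactly once.
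\end{constr}

The weight vectors of a transversal form a triangular matrix with ones on the diagonal. Thus they are a basis of $\ZZ^k$. In particular, $Q$ is surjective, and $M$ has rank $n:=|R|-k$. Note that $|R|\le 2n$ holds.

\begin{lemma}\label{smooth}
For $b\in\ZZ^k_{>0}$, the set $P_b:=\{x\in\RR^R_{\ge0};\ Q(x)=b\}$ is a smooth lattice polytope of dimension $n$. Its facets are given by $x_v=0$, where $v\in R$, and its normal fan does not depend on $b$.
\end{lemma}

\begin{proof}
Reading the equations block by block shows that $P_b$ is bounded. It also shows that every point of $P_b$ has a positive coordinate in each block. The weight vectors in the support of a vertex are linearly independent. Hence this support is a transversal.

Conversely, every transversal $B$ supports exactly one solution of $Q(x)=b$. Its coordinates in $B$ are positive integers, so it is a vertex. The weight vectors of $B$ are a lattice basis. Therefore the $n$ coordinates outside $B$ restrict to a basis of the lattice dual to $M$. Finally, every $v\in R$ is missed by some transversal.
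\end{proof}

The smooth projective toric variety $X$ of this normal fan is the {\em tower\/} of the given data. In the language of~\cite{BH}, its bunch consists of the minimal cones among those spanned by the weight vectors of transversals. The fans obtained here are Batyrev's splitting fans, and the varieties are the iterated projectivizations of sums of line bundles~\cite{Ba}.

The ample classes are the $b\in\ZZ^k_{>0}$, and the anticanonical class is $Q(1,\dots,1)$. Thus $X$ is Fano if and only if
\begin{equation}\label{fano}
\sum_{w}a_{Cw}\ \le\ d_C-1\qquad\text{holds for all blocks } C.
\end{equation}
In this case, the anticanonical polytope is
$$P=\{u\in M_\RR;\ u_v\ge-1\text{ for all }v\in R\}.$$

\begin{defi}
A {\em residue pattern\/} is an element $\varrho\in(\RR/\ZZ)^R$ that satisfies the equations $Q(\varrho)=0$ modulo $\ZZ$. A {\em lift\/} of $\varrho$ is a point $u\in M_\RR$ with $u_v\equiv\varrho_v$ for all~$v$.
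\end{defi}

\begin{lemma}\label{patterns}
Reduction modulo $\ZZ^R$ identifies $M_\RR/M$ with the group of residue patterns. For a Fano tower $X$, we have $\mu(X)\le c$ if and only if every residue pattern has a lift $u$ with $u_v\ge-c$ for all $v$.
\end{lemma}

\begin{proof}
The kernel of the reduction is $M_\RR\cap\ZZ^R=M$. Let $y\in\RR^R$ represent a residue pattern. Then $Q(y)$ is integral, and so $Q(y)=Q(x)$ for some $x\in\ZZ^R$. Thus $y-x$ is a lift. The second assertion says that every coset of $M$ meets $cP$.
\end{proof}

\section{Towers on trees}

We now construct the towers with large covering radius. A residue can force a coordinate to exceed its lower bound by almost one. The equations pass this gain on to the next level of a tree, where a further gain is added. The construction is modelled on Hoffman's tree example in discrepancy theory, see~\cite{Ma}.

\begin{constr}
Fix $d\ge2$ and $h\ge1$. Let $R$ be the set of words of lengths $1,\dots,h$ in the letters $1,\dots,d$. Each word $\omega$ of length less than $h$, including the empty word, defines the block $\{\omega1,\dots,\omega d\}$ of its {\em children}. We list the blocks by increasing word length. With the convention $u_\emptyset:=0$, the equations of $M$ are
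\begin{equation}\label{tree}
u_{\omega1}+\dots+u_{\omega d}=(d-1)\,u_\omega .
\end{equation}
By~\eqref{fano}, the resulting tower $X(d,h)$ is Fano. Its dimension is
$$(d+\dots+d^h)-(1+\dots+d^{h-1})=d^h-1.$$
\end{constr}

\begin{thm}\label{exact}
Set $\mu_{d,h}:=(d-1)(1-(1-1/d)^h)$, and let $P$ be the anticanonical polytope of $X(d,h)$.
\begin{enumerate}
\item Let $q\ge2$ be an integer, and let $0\le c<(1-1/q)\mu_{d,h}$. Then there is a $t\in\frac1qM$ such that $t+M$ does not meet $cP$.
\item The covering radius of $X(d,h)$ equals $\mu_{d,h}$.
\end{enumerate}
\end{thm}

\begin{proof}
The {\em level\/} of a word is $h$ minus its length. For real numbers $c$ and $\beta$, define
\begin{equation}\label{recursion}
m_0:=-c,\qquad (d-1)\,m_{j+1}:=d\,m_j+\beta .
\end{equation}
The solution of this recursion is
\begin{equation}\label{solution}
m_j=-\beta+\Bigl(\frac d{d-1}\Bigr)^j(\beta-c).
\end{equation}

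For (1), take $\beta:=(d-1)(1-1/q)$, and set $A:=\frac1q\ZZ/\ZZ$. Let $T_\omega$ be the subtree consisting of $\omega$ and its descendants. We claim the following for every word $\omega$ of level $j$ and every $\tau\in A$. There is a map $\varrho\colon T_\omega\to A$ such that
\begin{itemize}
\item $\varrho_\omega=\tau$ holds, and $\varrho$ satisfies~\eqref{tree} modulo $\ZZ$,
\item every real solution $u$ of~\eqref{tree} on $T_\omega$ with residues $\varrho$ and all entries at least $-c$ satisfies $u_\omega\ge m_j$.
\end{itemize}
In this claim, $u_\omega$ is treated as a variable even if $\omega$ is empty.

For $j=0$, there is nothing to show. Let $\omega$ be of level $j+1$. The interval $[m_j,m_j+1)$ contains exactly $q$ points of $\frac1q\ZZ$. Let $\tau^*\in A$ be the class of the largest one. Then every number in the class $\tau^*$ that is at least $m_j$ is at least $m_j+1-1/q$.

Give the residue $\tau^*$ to the first $d-1$ children of $\omega$, and the residue $(d-1)(\tau-\tau^*)$ to the last one. Then~\eqref{tree} holds modulo $\ZZ$ at $\omega$. Extend these residues to the subtrees of the children by induction. For $u$ as in the claim, we obtain
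$$(d-1)u_\omega\ \ge\ (d-1)(m_j+1-1/q)+m_j\ =\ (d-1)m_{j+1}.$$
This proves the claim.

Apply it to the empty word and $\tau=0$. This gives a residue pattern with values in $A$. By Lemma~\ref{patterns}, it is the class of some $t\in\frac1qM$. A point of $(t+M)\cap cP$ would give $0=u_\emptyset\ge m_h$. But by~\eqref{solution}, the assumption on $c$ means $m_h>0$. This proves~(1).

Letting $q$ grow, we obtain $\mu(X(d,h))\ge\mu_{d,h}$. For the reverse inequality, take $\beta:=d-1$ and $c:=\mu_{d,h}$. Then~\eqref{solution} gives
$$-c=m_0<m_1<\dots<m_h=0.$$
Given a residue pattern, we construct a lift with $u_\omega\ge m_j$ on each level $j$, starting with $u_\emptyset=0$. Suppose that $u_\omega\ge m_{j+1}$ is chosen. For the first $d-1$ children, take the representatives of their residues in $[m_j,m_j+1)$. Define the value at the last child by~\eqref{tree}. It has the prescribed residue, and it is at least
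$$(d-1)m_{j+1}-(d-1)(m_j+1)=m_j .$$
Now Lemma~\ref{patterns} gives~(2).
\end{proof}

\section{Two lemmas on rounding}

In a general tower, an equation may involve many earlier coordinates, and the inductive choice made above is too wasteful. We shall round at random instead, with a bias towards the coordinates on which many others depend. Here we provide the two estimates needed for this.

The first one is the dependent rounding of Srinivasan~\cite{Sr}. We include the proof.

\begin{lemma}[Rounding Lemma]\label{rounding}
Let $f\in[0,1]^d$ have integral coordinate sum. Then there is a random vector $F\in\{0,1\}^d$ with the same coordinate sum such that, for all $\theta_1,\dots,\theta_d\le0$, we have
$$\EE\exp\Bigl(\sum_i\theta_i(F_i-f_i)\Bigr)\ \le\ \exp\Bigl(\frac18\sum_i\theta_i^2\Bigr).$$
\end{lemma}

\begin{proof}
If $f$ is not integral, then it has two nonintegral coordinates, say $i$ and $j$. The line $f+\RR(e_i-e_j)$ meets the cube in a segment. Move to one of its endpoints, with the probabilities that preserve the mean. This makes one more coordinate integral. Repeating the step, we arrive at $F$.

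Consider $\Phi(x):=\prod_i(1+x_i(e^{\theta_i}-1))$ on the cube. All factors are positive, and $(e^{\theta_i}-1)(e^{\theta_j}-1)\ge0$ holds. Hence $\Phi$ is concave along each of the above segments. Consequently,
$$\EE\exp\Bigl(\sum_i\theta_iF_i\Bigr)=\EE\,\Phi(F)\le\Phi(f)\le\prod_i\exp(\theta_if_i+\theta_i^2/8).$$
The last step is Hoeffding's estimate~\cite{Ho} for a variable with values $0$ and $1$.
\end{proof}

For the rest of the section, fix a Fano tower, and set
$$r:=|R|,\qquad p_{Cw}:=\frac{a_{Cw}}{d_C},\qquad z_C:=1-\sum_wp_{Cw}.$$
Condition~\eqref{fano} says that $z_C\ge1/d_C$ holds. Consider the following random walk on $R$. From any element of a block $C$, it moves to $w$ with probability $p_{Cw}$, and it stops with probability $z_C$. It always moves to an earlier block. So it eventually stops, and it visits every block at most once.

Fix a starting point $v_0\in R$. Let $G_w$ be the probability of visiting $w$, and let $g_C:=\sum_{w\in C}G_w$ be the probability of visiting $C$. Then we have
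\begin{equation}\label{green}
G_w=\delta_{wv_0}+\sum_Cg_Cp_{Cw},\qquad g_C\le1,\qquad \sum_C\frac{g_C}{d_C}\le\sum_Cg_Cz_C=1 .
\end{equation}

Let $s_w$ be the sum of the numbers $G_w$ over all $r$ starting points, and set $S_C:=\sum_{w\in C}s_w$. Summing~\eqref{green} gives
\begin{equation}\label{sizes}
s_w=1+\sum_CS_Cp_{Cw},\qquad \sum_CS_Cz_C=r .
\end{equation}

\begin{defi}
The {\em bias\/} of an element $w$ of a block $C$ is
$$b_w:=\log s_w-\frac1{d_C}\sum_{v\in C}\log s_v .$$
\end{defi}

The biases sum to zero on each block, and they do not depend on $v_0$. The next lemma shows that they favour every starting point whose walk is unevenly distributed within the blocks. As usual, $0\log0$ is zero.

\begin{lemma}[Entropy Lemma]\label{entropy}
For every starting point $v_0$, we have
$$\sum_wG_wb_w\ \ge\ I-\log r,\qquad\text{where}\quad I:=\sum_{C:\,g_C>0}\ \sum_{w\in C}G_w\log\frac{d_CG_w}{g_C}.$$
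\end{lemma}

\begin{proof}
Concavity of the logarithm gives $b_w\ge\log(d_Cs_w/S_C)$ for $w\in C$. Therefore,
$$I-\sum_wG_wb_w\ \le\ \sum_wG_w\log\frac{G_w}{s_w}-\sum_Cg_C\log\frac{g_C}{S_C}.$$
The function $(x,y)\mapsto x\log(x/y)$ is convex and homogeneous of degree one, and hence subadditive. By~\eqref{green} and~\eqref{sizes}, we have
$$(G_w,s_w)=(\delta_{wv_0},1)+\sum_Cp_{Cw}\,(g_C,S_C).$$
The function vanishes on the first summand. Thus we obtain
$$\sum_wG_w\log\frac{G_w}{s_w}\ \le\ \sum_C(1-z_C)\,g_C\log\frac{g_C}{S_C}.$$
The numbers $g_Cz_C$ sum to one. Using concavity once more, we conclude
$$I-\sum_wG_wb_w\ \le\sum_{C:\,g_C>0}g_Cz_C\log\frac{S_C}{g_C}\ \le\ \log\Bigl(\sum_{C:\,g_C>0}z_CS_C\Bigr)\ \le\ \log r .$$
\end{proof}

\section{The covering radius of an arbitrary tower}

We combine the two lemmas to bound the covering radius of every Fano tower, and then compare this bound with Theorem~\ref{exact}.

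\begin{thm}\label{upper}
Let $X$ be a Fano tower with $r$ rays. Then, for every real number $\Lambda>e$, we have
$$\mu(X)\ \le\ \frac{\log r}{\log\Lambda-1}+\sqrt{\Lambda\log r}.$$
\end{thm}

\begin{proof}
Set $\kappa:=1/(\log\Lambda-1)$, and let $\varrho$ be a residue pattern. We construct a random lift $u$ of $\varrho$ block by block. Suppose that $u$ is defined on the blocks before $C$. For $v\in C$, set
$$y_v:=\sum_wp_{Cw}u_w+\kappa b_v,$$
and let $f_v\in[0,1)$ represent the class $y_v-\varrho_v$. We have
$$\sum_{v\in C}y_v=\sum_wa_{Cw}u_w\equiv\sum_wa_{Cw}\varrho_w=\sum_{v\in C}\varrho_v .$$
Hence the $f_v$ have an integral sum. Choose $F$ by the Rounding Lemma~\ref{rounding}, and set
$$\xi_v:=F_v-f_v,\qquad u_v:=y_v+\xi_v .$$
Then $u_v\equiv\varrho_v$ and $|\xi_v|\le1$ hold. The $\xi_v$ sum to zero on $C$, so the equation of $C$ is satisfied. After the last block, $u$ is a lift of $\varrho$.

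Fix $v_0\in R$, and use the notation of the preceding section. By the first identity of~\eqref{green},
\begin{equation}\label{expansion}
u_{v_0}=\sum_C\sum_{v\in C}G_v\Bigl(u_v-\sum_wp_{Cw}u_w\Bigr)=\kappa\sum_vG_vb_v+\sum_vG_v\xi_v .
\end{equation}
Blocks with $g_C=0$ contribute nothing, and we omit them from now on. For $v\in C$, set $t_v:=d_CG_v/g_C$. Call $v$ {\em heavy\/} if $t_v>\Lambda$, and {\em light\/} otherwise. This distinction does not depend on the random choices.

First we show that the bias pays for the heavy elements. The function $\varphi(t):=t\log t-t+1$ is nonnegative, and it satisfies $\kappa\varphi(t)\ge t$ for $t>\Lambda$. The $t_v$ have average one on each block. Thus
$$\kappa I=\kappa\sum_C\frac{g_C}{d_C}\sum_{v\in C}\varphi(t_v)\ \ge\sum_{v\text{ heavy}}G_v .$$
Together with~\eqref{expansion}, the Entropy Lemma~\ref{entropy} and $\xi_v\ge-1$, this gives
$$u_{v_0}\ \ge\ -\kappa\log r+Z,\qquad\text{where}\quad Z:=\sum_{v\text{ light}}G_v\xi_v .$$

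Now we estimate $Z$. By~\eqref{green}, we have
$$\sum_{v\text{ light}}G_v^2\ \le\ \sum_C\frac{\Lambda g_C}{d_C}\,g_C\ \le\ \Lambda .$$
Let $\lambda>0$. Apply the Rounding Lemma to each block, conditionally on the earlier ones. Take $\theta_v:=-\lambda G_v$ for light $v$, and $\theta_v:=0$ otherwise. This yields
$$\EE\,e^{-\lambda Z}\ \le\ e^{\lambda^2\Lambda/8}.$$
Set $\eta:=\sqrt{\Lambda\log r}$ and $\lambda:=4\eta/\Lambda$. By Markov's inequality, the probability of $Z\le-\eta$ is at most $e^{-2\eta^2/\Lambda}=r^{-2}$.

There are $r\ge2$ choices for $v_0$. So, with positive probability, all coordinates of $u$ are at least $-\kappa\log r-\eta$. Lemma~\ref{patterns} gives the assertion.
\end{proof}

\begin{thm}\label{main}
Let $\mu_n$ be the largest covering radius of an $n$-dimensional Fano tower. Then we have
$$\lim_{n\to\infty}\ \mu_n\,\frac{\log\log n}{\log n}=1.$$
\end{thm}

\begin{proof}
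For the upper bound, use Theorem~\ref{upper} with $\Lambda:=\log n/(\log\log n)^4$, and recall that $r\le2n$ holds. The first summand is at most $(1+o(1))\log n/\log\log n$. The second one is $O(\log n/(\log\log n)^2)$.

For the lower bound, set $d:=\lceil\log n\rceil$ and $h:=\lfloor\log n/\log d\rfloor$. Then $X(d,h)$ has dimension less than $n$. Its product with a suitable projective space is a Fano tower of dimension $n$. The covering radius of a product is the maximum of those of its factors. Hence Theorem~\ref{exact} gives
$$\mu_n\ \ge\ \mu_{d,h}\ \ge\ (d-1)\Bigl(\frac hd-\frac{h^2}{2d^2}\Bigr).$$
Since $h/d$ tends to zero, the right hand side is $(1+o(1))\log n/\log\log n$.
\end{proof}

\section{Resolutions at bounded cost}

We turn to the second result. The aim is to arrange a toric resolution in a bounded number of rounds, each of which has pairwise disjoint centres.

Let $N$ and $M$ be dual lattices. Let $\sigma$ be a simplicial cone in $N$ with primitive generators $v_1,\dots,v_l$. Its {\em local group\/} and its {\em multiplicity\/} are
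$$\Gamma_\sigma:=(N\cap\lin\sigma)/(\ZZ v_1+\dots+\ZZ v_l),\qquad\mult(\sigma):=|\Gamma_\sigma| .$$
For a face $\tau\preceq\sigma$, the group $\Gamma_\tau$ is the subgroup of $\Gamma_\sigma$ on which the coordinates outside $\tau$ vanish modulo $\ZZ$.

A {\em box point\/} of $\sigma$ is a nonzero lattice point $\sum\lambda_iv_i$ with $0\le\lambda_i<1$. Every singular cone has a primitive box point. Let $w=\sum\lambda_iv_i$ be any primitive vector in $\sigma$. The stellar subdivision at $w$ replaces $\sigma$ by one cone of multiplicity $\lambda_i\mult(\sigma)$ for each $i$ with $\lambda_i>0$, see~\cite[Section~2.6]{Fu}.

\begin{defi}
Let $\Delta$ be a complete simplicial fan. A {\em round\/} is the stellar subdivision of $\Delta$ at a set $W$ of primitive vectors such that none of them lies on a ray of $\Delta$, and no two of them lie in a common cone of $\Delta$.
\end{defi}

On the side of polytopes, a round cuts off pairwise disjoint faces. Such cuts are called chiselling in~\cite{Br}. Their cost does not depend on the size of $W$:

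\begin{lemma}\label{cut}
Let $P$ be a lattice polytope with simplicial normal fan $\Delta$, and let $W$ define a round $\Delta'$ of $\Delta$. For $w\in W$, set $f_w(u):=\langle u,w\rangle-\min_{3P}\langle\,\cdot\,,w\rangle$. Then $\Delta'$ is the normal fan of
$$P':=\{u\in3P;\ f_w(u)\ge1\text{ for all }w\in W\}.$$
If all cones of $\Delta'$ have multiplicity at most $m$, then $m!\,P'$ is a lattice polytope.
\end{lemma}

\begin{proof}
On the vertices of $3P$, the function $f_w$ takes values in $3\ZZ_{\ge0}$. It vanishes at a vertex if and only if the corresponding maximal cone contains $w$. Hence $f_w+f_{w'}\ge3$ holds on $3P$ for $w\ne w'$. So the regions $f_w\le1$ of $3P$ are pairwise disjoint, and each contains only vertices of the face $f_w=0$.

Thus the vertices of $P'$ are of two kinds. Firstly, there are the vertices of $3P$ outside all these faces, and they keep their normal cones. Secondly, there is one point on each edge leaving a face $f_w=0$. Its normal cone arises from a maximal cone $\sigma\ni w$ by replacing with $w$ one generator at which $w$ has a positive coordinate. These are the maximal cones of $\Delta'$.

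All inequalities of $P'$ are integral. By Cramer's rule, the vertex belonging to a cone $\sigma'$ lies in $\mult(\sigma')^{-1}M$.
\end{proof}

It remains to bound the number of rounds. The first step of the following proof is a toric version of Bergh's divisorialification~\cite{Be}.

\begin{lemma}\label{reduce}
Let $\Delta$ be a complete simplicial fan with largest multiplicity $\nu\ge2$. After at most $2\nu^{\log_2\nu}$ suitable rounds, all multiplicities are less than $\nu$. No regular cone is subdivided in these rounds.
\end{lemma}

\begin{proof}
In the first step, we insert {\em marked\/} rays until all cones without marked rays are regular. At the beginning, no ray is marked. Call a cone {\em unmarked\/} if none of its rays is marked. Let $\nu'$ be the largest multiplicity of an unmarked cone, and suppose $\nu'\ge2$. Let $\mathcal T$ be the set of minimal unmarked cones of multiplicity greater than $\nu'/2$.

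Every cone has at most one face in $\mathcal T$. Indeed, let $\sigma$ be its largest unmarked face, and let $\tau\in\mathcal T$ be a face of $\sigma$. Then $\Gamma_\tau$ has index less than two in $\Gamma_\sigma$, so the two groups coincide. By minimality, $\tau$ is spanned by those generators of $\sigma$ whose coordinate is nontrivial on $\Gamma_\sigma$.

For $\tau\in\mathcal T$, take the primitive vector on the ray through the sum of its generators. These vectors define a round. Their coordinates are at most one, so no multiplicity increases. Mark the new rays with the number of the round. The unmarked cones of the new fan are old cones without a face in $\mathcal T$. Hence their multiplicities are at most $\nu'/2$.

After $s\le\log_2\nu$ rounds, we arrive at a fan $\Delta_1$ whose unmarked cones are regular. Two rays inserted in the same round never lie in a common cone. Thus every cone of $\Delta_1$ has at most one ray with any given mark.

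In the second step, choose a primitive box point $w_\sigma$ for each maximal cone $\sigma\in\Delta_1$ of multiplicity $\nu$. Its {\em type\/} is the list of its coordinates at the rays with marks $1,\dots,s$, where a missing mark contributes zero. The type depends only on the point, and there are at most $\nu^s$ types.

Two chosen points of the same type in a common cone of $\Delta_1$ coincide. Indeed, both are box points of this cone. Their difference is a lattice point in the span of its unmarked rays, with all coordinates in $(-1,1)$. These rays span a regular cone, so the difference is zero.

Now go through the types one after the other. For each type, subdivide at those $w_\sigma$ of this type for which $\sigma$ is still a cone of the current fan. This is a round, because the current fan refines $\Delta_1$. Its centres are box points of all current cones containing them. Hence all new maximal cones have multiplicity less than $\nu$. In the end, none of the cones $\sigma$ is left.

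We have used at most $s+\nu^s\le2\nu^{\log_2\nu}$ rounds. Every centre lay in the relative interior of a singular cone, so no regular cone was subdivided.
\end{proof}

\begin{thm}\label{resolution}
For $m\ge1$, set
$$c(m):=(3\cdot m!)^{\lceil2m^{1+\log_2m}\rceil}.$$
Let $X$ be a projective simplicial toric variety whose cones have multiplicity at most $m$, and let $D$ be an ample Cartier divisor on $X$. Then there are a toric resolution $\pi\colon X'\to X$, which is an isomorphism over the smooth locus, and an effective $\pi$-exceptional divisor $E$ such that $c\,\pi^*D-E$ is ample for all integers $c\ge c(m)$.
\end{thm}

\begin{proof}
We may assume that $D$ is invariant. Let $P$ be its polytope. Repeated application of Lemma~\ref{reduce} makes the fan of $X$ regular in $j\le2m^{1+\log_2m}$ rounds. All multiplicities stay at most $m$, and the regular cones of $X$ are kept.

In each round, apply Lemma~\ref{cut} and dilate the result by $m!$. Set $c':=(3\cdot m!)^j$. We obtain a lattice polytope $P'\subset c'P$ whose normal fan is the fan of the resolution. Both polytopes have the same inequalities at the rays of $X$. Hence the ample divisor of $P'$ is $c'\pi^*D-E$, with $E$ effective and exceptional. Since $\pi^*D$ is nef and $c'\le c(m)$ holds, the assertion follows.
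\end{proof}

\section{Applications and examples}

We first translate Theorem~\ref{exact} into statements on line bundles. Let $F\colon X\to X$ be the toric morphism that extends $t\mapsto t^2$ on the big torus $T$. Let $T[2]$ be its kernel on $T$.

\begin{coro}\label{divisors}
Let $c\ge1$ be an integer, and let $X:=X(4c+1,4c+1)$.
\begin{enumerate}
\item There is a divisor $D$ on $X$ such that $D+(c-1)K_X$ is big and $H^0(X,\mathcal O_X(D))$ vanishes.
\item For this divisor, $\mathcal O_X(D)$ is a direct summand of $F_*\mathcal O_X\otimes\omega_X^{-c}$.
\item The restriction map $H^0(X,\omega_X^{-2c})\to H^0(T[2],\omega_X^{-2c})$ is not surjective.
\end{enumerate}
\end{coro}

\begin{proof}
We have $\mu(X)\ge4c(1-1/e)>2c$. So Theorem~\ref{exact} provides a $t\in\frac12M$ such that $t+M$ misses $cP$. Write $\div(t):=\sum_vt_vD_v$, where the $D_v$ are the invariant prime divisors, and take $K_X=-\sum_vD_v$. Set
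$$D:=-cK_X+\lfloor\div(t)\rfloor .$$
The sections of $D$ are spanned by the characters $u\in M$ with $u+t\in cP$, and there are none. The divisor $D+(c-1)K_X-\div(t)$ has a positive coefficient at every $D_v$, and hence it is big. This gives~(1).

By Thomsen's theorem~\cite{Th}, the sheaf $F_*\mathcal O_X$ is the direct sum of the $\mathcal O_X(\lfloor\div(t')\rfloor)$, where $t'$ runs through representatives of $\frac12M/M$. This gives~(2).

Finally, the characters of $T[2]$ are the classes in $M/2M$. No lattice point of $2cP$ lies in the class of $2t$, which proves~(3).
\end{proof}

\begin{rem}
It is well known that towers satisfy Oda's condition. Let $x\in P_{b+b'}$ be a lattice point. Split it as $x=y+y'$ block by block. On a block $C$, the coordinate sum of $x$ equals
$$\Bigl(b_C+\sum_wa_{Cw}y_w\Bigr)+\Bigl(b'_C+\sum_wa_{Cw}y'_w\Bigr),$$
so the splitting can always be continued. This gives lattice points $y\in P_b$ and $y'\in P_{b'}$. Thus the varieties $X(d,h)$ have normally generated ample line bundles, although they violate the covering condition by an arbitrarily large factor.
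\end{rem}

The constant of Theorem~\ref{resolution} is presumably far from optimal. The last example shows that any such constant has to grow with $m$.

\begin{exam}
Let $P\subset\RR^2$ be the parallelogram spanned by $(1,0)$ and $(1,m)$. Its maximal normal cones have multiplicity $m$, and one of them is generated by $(0,1)$ and $(-m,1)$. Every regular subdivision of this cone contains the rays through $(-j,1)$ for $0\le j\le m$.

Suppose that $c\,\pi^*D-E$ is ample on a toric resolution, where $D$ belongs to $P$ and $E$ is effective and exceptional. Its polygon lies in $cP$ and has edges in the directions $(1,0),(1,1),\dots,(1,m)$ on its lower boundary. Comparing heights gives $m(m+1)/2\le cm$. Hence $c\ge(m+1)/2$ is necessary.
\end{exam}

\end{document}
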